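\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lex}{lex}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of rational growth in torus bundle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $G$ be a group with a finite generating set $S$, and write $\|g\|$ for the word length of $g\in G$. The \textbf{growth function} $V(n;S)$ counts the elements of length at most $n$. Its order of growth does not depend on $S$, but finer information is carried by the \textbf{growth series} $\sum V(n;S)z^n$. We say that $G$ has \textbf{rational growth} with respect to $S$ if this series is a rational function.

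Hyperbolic groups \cite{Ca84}, virtually abelian groups \cite{Be83} and the integral Heisenberg group of dimension 3 \cite{DS19} have rational growth for every finite generating set. In the higher Heisenberg groups, rationality depends on the generating set \cite{St96}. For solvable groups one therefore usually works with a particular set, as was done for the solvable Baumslag--Solitar groups in \cite{Br94,CEG94}.

This paper concerns the \textbf{torus bundle groups} $\Z^2\rtimes_A\Z$. Their standard generating set $\{a,b,t\}$ consists of the standard basis of $\Z^2$ and a generator of $\Z$. Building on Grayson's thesis \cite{Gr83}, Parry \cite{Pa07} proved rational growth for a family of these groups with even trace. Choi, Ho and Pengitore \cite{CHP20} proved it for the standard generating set when
$$A=\begin{bmatrix}0&-1\\1&2k+1\end{bmatrix},\qquad 2k+1\ge5.$$
They describe shortest representatives by six rewriting rules, sort them into classes, and count them with a successor function. We give a short proof of their theorem that needs no description of the shortest representatives. It uses neither the parity of the trace nor the form of the matrix.

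\begin{theorem}\label{main}
If $A\in SL(2,\Z)$ and $|\tr A|\ge3$, then $\Z^2\rtimes_A\Z$ has rational growth with respect to the standard generating set.
\end{theorem}

This also confirms, for all Anosov matrices, the conjecture in \cite{CHP20} that every torus bundle group has rational growth for some finite generating set.

The closest earlier argument is due to Putman \cite{Pu06} and was extended to higher dimensions by Bregman \cite{Br19}. Putman proves that the finite-index subgroup $\langle a,t\rangle$ has rational growth with respect to $\{a,t\}$. For the matrices displayed above this subgroup is the whole group, although the word metric is a different one. He constructs an automaton that compares equivalent representatives, establishes a version of the falsification by fellow traveler property of Neumann and Shapiro \cite{NS95}, and extracts a normal form using closure properties of regular languages. We replace these three steps by one inequality at a single cut (Lemma \ref{splice}) and one exchange argument (Proposition \ref{exchange}), which handles minimality and uniqueness together.

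Several ingredients are borrowed. Our encoding of group elements and Lemma \ref{length} are vector-valued versions of those in \cite[Sections 4 and 5]{Pu06}, where the length formula is credited to Grayson. Bounded carries, as in Lemma \ref{carry}, are familiar from Pisot numeration \cite{Fr92}, and Frougny and Steiner \cite[Section 3]{FS08} splice two expansions in order to compare their weights. Counting by cone types is Cannon's method \cite{Ca84}. The proof below is self-contained and relies on no result from these papers.

The paper is organized as follows. In section 2, we express word length as the least weight of a diagram. In section 3, we choose one reduced diagram for each element and compare its two halves with those of an equivalent diagram. In section 4, we show that a finite amount of information about the left half decides which right halves complete it to a reduced diagram. In section 5, this yields a finite linear system for the growth series.

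\section{Torus bundle groups}

Fix $A\in SL(2,\Z)$ with trace $d$, where $|d|\ge3$. Let $G=\Z^2\rtimes_A\langle t\rangle$, where $txt^{-1}=Ax$ for $x\in\Z^2$, and write $(x,t^n)$ for the element $xt^n$. We denote by $|x|$ the $\ell^1$-norm of $x$, which is its length in $\Z^2$ with respect to $\{a,b\}$.

\subsection{Diagrams}
As we read a word in the generators, we call the exponent sum of $t$ so far the \textbf{height}. A letter $s\in\{a^{\pm1},b^{\pm1}\}$ read at height $j$ contributes $A^js$ to the first coordinate. A diagram records which heights are visited and what is read at each of them.

\begin{definition}
A \textbf{symbol} is a pair $(y,p)$ consisting of a \textbf{digit} $y\in\Z^2$ and a \textbf{phase} $p\in\{-2,-1,0,1,2\}$, with $y=0$ if $p=\pm2$. The two symbols $(0,\pm2)$ are \textbf{blank} and have \textbf{weight} $0$. Every other symbol has weight $|y|+|p|+1$.

A \textbf{diagram} is a sequence $f=(f_j)_{j\in\Z}$ of symbols, all but finitely many of them blank, whose phases $p(f_j)$ are nondecreasing and take the value $0$ somewhere. Its \textbf{window} is the set of non-blank positions, and its \textbf{core} is the set of positions of phase $0$. If $y_j$ is the digit of $f_j$, its \textbf{value} and \textbf{weight} are
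$$\val(f)=\sum_j A^jy_j,\qquad \wt(f)=\sum_j\wt(f_j).$$
\end{definition}

Thus the phases of a diagram follow the pattern
$$\dotsc,-2,-2,\ \overbrace{-1,\dotsc,-1,\ \underbrace{0,\dotsc,0}_{\text{core}},\ 1,\dotsc,1}^{\text{window}},\ 2,2,\dotsc$$
where the blocks of phase $\pm1$ may be empty. We call a symbol \textbf{small} if its digit satisfies $|y|<10|d|$, and a sequence of symbols small if all of its terms are.

\subsection{Length of elements in $G$}
The weights have been chosen to give the following formula.

\begin{lemma}\label{length}
Let $g=(x,t^n)$ with $n\ge0$. The least weight of a diagram with core $[0,n]$ and value $x$ is $\|g\|+1$. Every such diagram of least weight is small.
\end{lemma}

\begin{proof}
Let $f$ have core $[0,n]$, value $x$, window $[l,r]$ and digits $y_j$. Spell each $y_j$ as a power of $a$ followed by a power of $b$. The word
$$W=t^{l}\,y_l\,t\,y_{l+1}\,t\cdots t\,y_r\,t^{n-r}$$
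represents $g$ and has length $2(r-l)-n+\sum|y_j|=\wt(f)-1$.

Conversely, take any word representing $g$. Its heights fill an interval $[l,r]\supseteq[0,n]$. Let $y_j$ be the sum of the letters $a^{\pm1},b^{\pm1}$ read at height $j$. Then $x=\sum A^jy_j$, and there are at least $\sum|y_j|$ such letters. The height passes between $j$ and $j+1$ at least once if $0\le j<n$, and at least twice for every other $j$ with $l\le j<r$. So there are at least $2(r-l)-n$ letters $t^{\pm1}$. The diagram with core $[0,n]$, window $[l,r]$ and digits $y_j$ therefore has weight at most one more than the length of the word. This proves the first claim.

If $f$ has least weight, it follows that $W$ is geodesic. Since $A+A^{-1}=dI$, we have
$$s^{5d}=t\,s^5\,t^{-2}\,s^5\,t\qquad\text{for } s\in\{a^{\pm1},b^{\pm1}\}.$$
The right side has length $14<5|d|$, so $W$ has no subword $s^{5d}$. Hence both coordinates of each $y_j$ have absolute value less than $5|d|$.
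\end{proof}

\section{Reduced diagrams}

An element may have several diagrams of least weight, and we break ties lexicographically. Fix any total order on the symbols. Far to the left, every diagram consists of the blank $(0,-2)$, so two distinct diagrams can be compared at the leftmost position where they differ. Write $f\prec f'$ if $\wt(f)<\wt(f')$, or if the weights are equal and $f$ comes first lexicographically.

\begin{definition}
Two diagrams are \textbf{equivalent} if they have the same core and the same value. A diagram is \textbf{reduced} if it is the least member of its equivalence class under $\prec$.
\end{definition}

A class has only finitely many members of each weight, so it contains exactly one reduced diagram. Shifting diagrams one place to the right multiplies their values by $A$ and preserves both equivalence and $\prec$. Hence shifts of reduced diagrams are reduced, and by Lemma \ref{length} every reduced diagram is small.

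We now cut diagrams between positions $0$ and $1$. The \textbf{left half} of $f$ is $f^-=(f_j)_{j\le0}$, and its \textbf{right half} is $f^+=(f_j)_{j\ge1}$. The core, value and weight of a half are defined as for diagrams. We write $uv$ for the sequence obtained by joining a left half $u$ to a right half $v$.

\begin{lemma}\label{carry}
There is a positive integer $C$, depending only on $A$, such that for any two equivalent small diagrams $f$ and $w$, the \textbf{carry} $c=\val(w^-)-\val(f^-)$ satisfies $|c|\le C$ and $|A^{-1}c|\le C$.
\end{lemma}

\begin{proof}
Let $e_j$ be the digit of $w_j$ minus the digit of $f_j$. Then $|e_j|<20|d|$ and
$$c=\sum_{j\le0}A^je_j=-\sum_{j\ge1}A^je_j.$$
Since $|d|\ge3$, the matrix $A$ has real eigenvalues $\lambda,\lambda^{-1}$ with $|\lambda|>1$. Choose linear coordinates $\phi,\psi$ on $\R^2$ with $\phi(Ax)=\lambda\phi(x)$ and $\psi(Ax)=\lambda^{-1}\psi(x)$. Then
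$$\phi(c)=\sum_{j\le0}\lambda^j\phi(e_j),\qquad \psi(c)=-\sum_{j\ge1}\lambda^{-j}\psi(e_j).$$
Both sums are dominated by a fixed convergent geometric series. So $c$, and with it $A^{-1}c$, lies in a bounded set that depends only on $A$.
\end{proof}

We fix this $C$ from now on. Neither half of a reduced diagram can be much heavier than the corresponding half of an equivalent small diagram, because we could exchange the halves and pay for the carry.

\begin{lemma}[Splicing lemma]\label{splice}
Let $f$ be a small diagram whose window contains $0$ and $1$, and let $w$ be the reduced diagram equivalent to $f$. Then
$$\wt(w^-)\le\wt(f^-)+C\qquad\text{and}\qquad\wt(w^+)\le\wt(f^+)+C.$$
\end{lemma}

\begin{proof}
Let $c$ be the carry. Since $f$ and $w$ have the same core, their phases have the same sign at every position. Also $p(f_0),p(f_1)\in\{-1,0,1\}$.

If $p(w_1)=-2$, then $w^-$ is blank and the first inequality is trivial. Otherwise $p(f_0)\le p(f_1)\le p(w_1)$, so $f^-w^+$ is a diagram with the same core as $w$. Adding $c$ to its digit at position $0$ makes it equivalent to $w$. As $w$ is reduced, we get $\wt(w)\le\wt(f^-)+|c|+\wt(w^+)$, which gives the first inequality.

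If $p(w_0)=2$, then $w^+$ is blank and the second inequality is trivial. Otherwise $p(w_0)\le p(f_0)\le p(f_1)$, so $w^-f^+$ is a diagram with the same core as $w$. Subtracting $A^{-1}c$ from its digit at position $1$ makes it equivalent to $w$. Thus $\wt(w)\le\wt(w^-)+|A^{-1}c|+\wt(f^+)$, which gives the second inequality.
\end{proof}

\section{Types}

In this section, we record how a left half compares with its possible replacements. A replacement that is lighter by more than $C$ will win whatever happens on the right, so we need not remember how much lighter it is. This is what keeps the record finite.

\begin{definition}
For left halves $h$ and $u$, let $\lex(h,u)\in\{<,=,>\}$ be the result of comparing them lexicographically, and put
$$[h:u]=\Big(\val(h)-\val(u),\ \ \max\{\wt(h)-\wt(u),\,-C-1\},\ \ \lex(h,u),\ \ p(h_0)\Big).$$
The \textbf{type} of $u$ is the set of all quadruples $[h:u]$, where $h$ ranges over the left halves that have the same core as $u$ and satisfy
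$$|\val(h)-\val(u)|\le C,\qquad \wt(h)-\wt(u)\le C.$$
\end{definition}

Each of the four entries lies in a fixed finite set, so there are only finitely many types.

\begin{proposition}\label{exchange}
Let $u$ and $u'$ be small left halves of the same type, and let $v$ be a right half. If $u'v$ is a reduced diagram whose window contains $0$ and $1$, then so is $uv$.
\end{proposition}

\begin{proof}
We use the following observation twice: if the left half of a diagram is replaced by a left half ending in the same phase, the result is a diagram. Indeed, the phases remain nondecreasing, and phase $0$ occurs on the right of the cut if the common phase is negative and on the left otherwise.

The only quadruple in the type of $u$ with third entry ``$=$'' is $[u:u]$, and likewise for $u'$. So $u$ and $u'$ end in the same phase, and $uv$ is a small diagram whose window contains $0$ and $1$. Let $w$ be the reduced diagram equivalent to $uv$, and suppose for a contradiction that $w\prec uv$.

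By Lemmas \ref{carry} and \ref{splice}, the quadruple $[w^-:u]$ belongs to the type of $u$. Hence there is a left half $h$, with the same core as $u'$, such that
$$[h:u']=[w^-:u].$$
The fourth entries agree, so $hw^+$ is a diagram. It has the same core as $u'v$, because $w^+$ has the same core as $v$. The first entries agree, so
$$\val(hw^+)-\val(u'v)=\val(w)-\val(uv)=0.$$
Thus $hw^+$ is equivalent to the reduced diagram $u'v$. We obtain a contradiction by showing that $hw^+\prec u'v$.

If the common second entry is $-C-1$, then $\wt(h)\le\wt(u')-C-1$. Since $\wt(w^+)\le\wt(v)+C$ by Lemma \ref{splice}, we get $\wt(hw^+)<\wt(u'v)$.

Otherwise $\wt(h)-\wt(u')=\wt(w^-)-\wt(u)$, and so
$$\wt(hw^+)-\wt(u'v)=\wt(w)-\wt(uv).$$
Moreover, $hw^+$ compares lexicographically with $u'v$ just as $w$ does with $uv$. Both comparisons are decided by the common third entry or, if that entry is ``$=$'', by comparing $w^+$ with $v$. So $w\prec uv$ gives $hw^+\prec u'v$.
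\end{proof}

\section{Growth series}

Let $\cB$ be the finite set of small non-blank symbols, and let $\cR$ be the set of strings over $\cB$ that appear as the contents of the window of a reduced diagram. For a string $v$, let $\wt(v)$ be its total weight and $\kappa(v)$ its number of symbols of phase $0$.

A string in $\cR$ determines its diagram up to a shift, which we may fix by letting the core begin at $0$. By Lemma \ref{length}, this puts $\cR$ in bijection with the elements $g=(x,t^n)$ having $n\ge0$, and the string $v$ corresponding to $g$ satisfies
\begin{equation}\label{bijection}
\wt(v)=\|g\|+1,\qquad\kappa(v)=n+1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
The \textbf{cone} of a string $u$ over $\cB$ is $K(u)=\{v\mid uv\in\cR\}$. Suppose that $u$ and $K(u)$ are both nonempty. Placing the last symbol of $u$ at position $0$ and padding with blanks on the left turns $u$ into a small left half. By Proposition \ref{exchange}, the type of this half determines which nonempty strings lie in $K(u)$. It follows that there are only finitely many cones.

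Put $m(v)=z^{\wt(v)}q^{\kappa(v)}$, and for each cone $K$ let $F_K(z,q)=\sum_{v\in K}m(v)$. Every symbol of $\cB$ has positive weight, so $F_K\in\Z[q][[z]]$. For $\beta\in\cB$, the set $K_\beta=\{v\mid\beta v\in K\}$ is again a cone, since $K(u)_\beta=K(u\beta)$. Sorting the strings of $K$ by their first symbol gives
$$F_K=\varepsilon_K+\sum_{\beta\in\cB}m(\beta)\,F_{K_\beta},$$
where $\varepsilon_K$ is $1$ if $K$ contains the empty string and $0$ otherwise. This is a finite linear system $(I-M)(F_K)=(\varepsilon_K)$, in which every entry of $M$ is a polynomial divisible by $z$. By Cramer's rule, each $F_K$ is a quotient of polynomials in $z$ and $q$ whose denominator $\det(I-M)$ is congruent to $1$ modulo $z$.

The cone of the empty string is $\cR$. By (\ref{bijection}), the series $F_\cR(z,1)$ is the sum of $z^{\|g\|+1}$ over the elements with $n\ge0$, and $\partial_qF_\cR(z,0)$ is the same sum over the elements with $n=0$. Both are rational functions of $z$, as the denominator remains nonzero when $q$ is set to $1$ or $0$. Inversion in $G$ preserves length and replaces $n$ by $-n$. Therefore
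$$\sum_{i\ge0}V(i;S)z^i=\frac{1}{1-z}\sum_{g\in G}z^{\|g\|}=\frac{2F_\cR(z,1)-\partial_qF_\cR(z,0)}{z(1-z)},$$
which is a rational function.
\end{proof}

\end{document}
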